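\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\V}{\mathbb{V}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\sM}{\mathsf{M}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\tr}{\operatorname{tr}}

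\title[Polynomial-Time Filtering of Affine Processes]{Polynomial-Time Filtering of Affine Processes Using Time Translation Invariance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider a sum of $n$ independent sources of bounded energy, observed in additive white noise. Each source is, for instance, a function of a stationary Markov process with known initial state, or an affine process started at the origin. We prove that for every $\varepsilon>0$ the optimal filter of the observed signal can be computed up to mean square error $\varepsilon n$, in time polynomial in $n$ and the dimension, from forward simulations of the sources alone. The sources may overlap arbitrarily and the signal-to-noise ratio may be any constant. No Gaussianity, log-concavity, weak interaction or randomness of the observation matrix is assumed. The degree of the polynomial depends on $\varepsilon$ and is not made explicit. The proof rests on a conservation law for time translations which remains valid for a computationally bounded observer. The result covers networks of Cox--Ingersoll--Ross processes, Wishart factor models and linear systems driven by L\'evy noise.
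\end{abstract}

\maketitle
\frenchspacing

\noindent\textbf{Key words and phrases: affine process, filtering, curse of dimensionality, Duncan's theorem, threshold saturation.}\\
\textbf{MSC 2020 Classification: 60G35, 62M20, 68Q25}

\section{Introduction}

A signal with many coordinates evolves at random, and only noisy linear measurements of it are recorded. Can its present value be estimated as accurately as Bayes' rule allows, at a cost which is polynomial in the number of coordinates? In stochastic filtering the measurements are modelled by
\begin{equation}\label{eq:Y}
Y_t=\int_0^t Z_s\dd s+W_t,\qquad 0\le t\le T,
\end{equation}
where $Z=h(X)$ is an $\R^p$-valued function of a Markov process and $W$ is an independent Brownian motion. The best estimate of $Z_T$ is its conditional expectation. For linear Gaussian models this is the Kalman--Bucy filter. In general it is determined by the Zakai equation \cite{BC09}, and the standard particle approximations need exponentially many samples in high dimension \cite{BBL08}.

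Gonon and Teichmann \cite{GT20} set out to add affine processes \cite{DFS03} with linear $h$ to the short list of tractable models. They replace the term $\frac12|h|^2$ in the likelihood by an affine function and solve the modified problem by Riccati equations. The resulting filter is fast, but it has a bias which is small only when the observations are weak or the signal stays near the point of linearization. Other dimension-free results rely on further structure, such as weak local interactions \cite{RvH15}, a factorization along the coordinates \cite{BCJ17}, log-concavity \cite{Whi21} or a mean-field scaling \cite{ZSCY26}. For random observation matrices, message passing has been tested numerically in \cite{ZS13}.

There is a good reason to expect such restrictions. Suppose that $Z=Cx$ is constant in time, where $C$ is a Gaussian matrix and $x$ has independent non-Gaussian coordinates. Already this problem has a \emph{hard phase}: a range of signal-to-noise ratios in which message passing misses the Bayes error by a constant per coordinate \cite{BMDK20}, and in which every polynomial-time algorithm is conjectured to do so \cite{CM22}.

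In this article we show that the hard phase disappears when the randomness of the signal enters at a constant rate in time. If $Z$ is a sum of independent sources of this kind, then the optimal filter can be approximated to any fixed accuracy per source in polynomial time (Theorem~\ref{thm:main}). The algorithm only needs to simulate the sources, as a particle filter does. In factor models with an arbitrary bounded loading matrix, it also yields the conditional laws of the individual latent factors at most signal-to-noise ratios (Theorem~\ref{thm:factors}). We know of no earlier guarantee of this kind for dense observation matrices and general non-Gaussian signals.

The key idea is that time translation invariance identifies the filtering error with the information which the observations carry about the first instants of the sources. Limiting the observer's computing power can only raise the first quantity and lower the second. We prove that the relation between them holds for a polynomial-time observer as well, so neither can change.

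The closest earlier phenomenon is threshold saturation for spatially coupled codes and sensing matrices \cite{KRU11,DJM13}. Our use of a shift is inspired by its proof in \cite{YJNP12}. In those works the coupling is designed, the system is drawn from a random ensemble, and one shifts the solution of an explicit density or state evolution recursion. Here the coupling comes from time itself, the system is arbitrary, and no such recursion is available. We also borrow the energy increment argument of \cite{TTV09,HKRR18} and the contrastive information functional of \cite{OLV18}.

Section~\ref{sec:background} describes the signals and the model of computation. Section~\ref{sec:results} states and discusses the results, and Section~\ref{sec:proofs} proves them. Sections~\ref{sec:CIR} and~\ref{sec:Wishart} treat high-dimensional versions of the two examples of \cite{GT20}.

\subsection{Notation}
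Fix $T>0$ and $L\ge1$. The letter $c$ denotes constants which do not depend on $n$, $p$ or the particular signal. Let $\cH=L^2([0,T];\R^p)$, with norm $\|\cdot\|$, and let $(S_\tau v)_t=v_{t-\tau}1_{\{t\ge\tau\}}$. For an observation path $y$ and $v\in\cH$ we write $y+v$ for the path $y_t+\int_0^tv_s\dd s$, and $\ip yv=\int_0^T v^\top\mathrm dy$. Thus \eqref{eq:Y} reads $Y=W+Z$. The letter $P$ denotes the orthogonal projection onto the step functions of a dyadic partition of $[0,T]$.

\emph{Risk} means mean square error. To \emph{clip} is to apply the nearest point projection $\chi$ onto a centred ball. We often use
\begin{equation}\label{eq:clip}
\|\chi(U)-G\|_{L^2}\le\|U-G\|_{L^2}+\|\chi(G)-G\|_{L^2}.
\end{equation}

\section{Background: Affine processes and the filtering problem}\label{sec:background}

\subsection{Sources and affine processes}

\begin{definition}\label{def:source}
A \emph{source} consists of an initial state $\xi\sim\pi$ in a standard Borel space and an RCLL path $Z\colon[0,T]\to\R^p$ with conditional law $\mu(\xi,\cdot)$, subject to the following condition.
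\begin{itemize}
\item[(S)] For each $\tau\in(0,T)$ there is a kernel $\kappa_\tau$ which produces from $\xi$ a path $A$ and a state $\xi'$. The law of $\xi'$ is $\pi$, and if one next draws $Z'\sim\mu(\xi',\cdot)$, then $A+S_\tau Z'$ has conditional law $\mu(\xi,\cdot)$ given $\xi$.
\end{itemize}
A \emph{system} is a family of independent sources $(\xi^i,Z^i)_{i\le n}$ in $\R^p$ such that
\begin{equation}\label{eq:bounds}
\E|Z^i_t|^4\le L^4,\qquad \E|Z^i_t-Z^i_s|^2\le L^2|t-s|,\qquad s,t\in[0,T].
\end{equation}
Its signal is $Z=\sum_iZ^i$ and its initial state is $\xi=(\xi^i)_{i\le n}$.
\end{definition}

The sources need not have the same law. If $X$ is a stationary Markov process and $Z=h(X)$ is RCLL, then (S) holds with $\xi=X_0$, $\xi'=X_\tau$ and $A=Z1_{[0,\tau)}$. Affine processes with interacting coordinates are covered through their infinite divisibility. Recall from \cite{DFS03} that an affine process on $\R_+^m\times\R^{d-m}$ is specified by the vector fields $(\mathsf F,\mathsf R)$ of its Riccati equations, where $\mathsf F$ collects the state-independent characteristics.

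\begin{lemma}\label{lem:affine}
Let $X$ and $X^{(1)},\dots,X^{(n)}$ be conservative affine processes started at $0$, with vector fields $(\mathsf F,\mathsf R)$ and $(\mathsf F_i,\mathsf R)$, where $\mathsf F=\sum_i\mathsf F_i$. If the $X^{(i)}$ are independent, then $\sum_iX^{(i)}$ has the law of $X$. Each $X^{(i)}$ is a source with trivial initial state.
\end{lemma}
\begin{proof}
Iterating the affine transform formula gives
\[
\E\exp\Big(\mathrm i\sum_k a_k^\top X_{t_k}\Big)=\exp\int_0^T\mathsf F(\psi_s)\dd s,
\]
where $\psi$ solves a backward Riccati equation with jumps $\mathrm ia_k$ at the times $t_k$ and does not depend on $\mathsf F$. Splitting $\mathsf F$ gives the first claim. Splitting the integral at $\tau$ gives (S), where $A$ runs with $(\mathsf F_i,\mathsf R)$ up to time $\tau$ and with $(0,\mathsf R)$ afterwards.
\end{proof}

Multiplication by a matrix and causal convolution commute with $S_\tau$, so they map sources to sources. For example, let $Z=CU$ and $\mathrm dU=HU\dd t+B\dd M$, $U_0=0$, where $M$ has independent L\'evy coordinates. This is a system as soon as the operator norms of $B,C,H$ and the moments $\E|M^i_1|^4$ are bounded. The contribution of a known $U_0\neq0$ can be subtracted from the observations.

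\subsection{The filtering problem}
The observer knows $\xi$ and $Y=W+Z$. Put
\[
e(t)=\E\big|Z_t-\E[Z_t\,|\,\xi,Y_{[0,t]}]\big|^2,\qquad I(t)=I(Z;Y_{[0,t]}\,|\,\xi),
\]
where $I(\cdot\,;\cdot\,|\,\cdot)$ is conditional mutual information. By independence, $e(t)\le L^2n$. Duncan's theorem \cite{Dun70,GSV05} states that, for a signal of finite energy which is independent of the noise,
\begin{equation}\label{eq:duncan}
I(t)=\frac12\int_0^te(s)\dd s .
\end{equation}

\begin{lemma}\label{lem:info}
The function $e$ is non-decreasing. If $Z^i=A^i+S_\tau Z'^i$ as in \textup{(S)} and $\alpha^i=(A^i,\xi'^i)$, then
\[
\sum_{i=1}^nI(\alpha^i;Y\,|\,\xi)\le\frac\tau2\,e(T).
\]
\end{lemma}
\begin{proof}
Given $\xi$ and $\alpha=(\alpha^i)_i$, observing $Y$ on $[0,t]$ is equivalent to observing a copy of the system with initial state $\xi'$ on $[0,t-\tau]$. Hence $e(t)\ge e(t-\tau)$, and the chain rule gives $I(T)=I(\alpha;Y\,|\,\xi)+I(T-\tau)$. The $\alpha^i$ are independent given $\xi$, so $\sum_iI(\alpha^i;Y\,|\,\xi)\le I(\alpha;Y\,|\,\xi)$. Now use \eqref{eq:duncan}.
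\end{proof}

\subsection{Algorithms}
An \emph{algorithm} is a finite program which is stopped after a number of steps polynomial in $n+p$. Its constants are rational numbers or fixed parameters such as $T$. Hence there are countably many algorithms. A step is one of the following:
\begin{itemize}
\item an arithmetic operation, square root or comparison on real numbers;
\item a draw from the standard normal law, or from $\pi^i$, $\mu^i(x,\cdot)$ or $\kappa^i_\tau(x,\cdot)$;
\item reading, at one time, the value or the first or second iterated time integral of an observed or simulated path.
\end{itemize}
States are merely passed to the simulators. All draws are measurable functions of the entries of a \emph{tape} $\omega$ of independent uniform variables. Several algorithms can therefore be run on the same tape, or on disjoint parts of it.

\section{The optimal filter in polynomial time}\label{sec:results}

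\subsection{Main results}

\begin{theorem}\label{thm:main}
For all $T$, $L$ and $\varepsilon>0$ there is a polynomial-time algorithm with the following property. For all $n,p$ and every system, its output $\hat Z_T$ on input $(\xi,Y)$ satisfies
\[
\E\big|\hat Z_T-\E[Z_T\,|\,\xi,Y]\big|^2\le\varepsilon n .
\]
Equivalently, $\E|\hat Z_T-Z_T|^2\le e(T)+\varepsilon n$.
\end{theorem}

If $Z=CX$ with $C^\top C$ bounded below, as in the case $h(x)=x$ of \cite{GT20}, this gives the conditional mean of the whole state $X_T$. The next result needs no such condition, so there may be far fewer sensors than factors.

\begin{theorem}\label{thm:factors}
Let $X$ be a stationary RCLL Markov process in $\R^q$ such that $\E e^{\lambda|X_0|}<\infty$ for some $\lambda>0$ and $\E|X_t-X_0|^2=O(t)$. Let $X^1,\dots,X^n$ be independent copies. For a matrix $C\in\R^{p\times n}$ with columns $C_i$ and for $\gamma\in(0,1]$, put
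\[
Z=\sum_iC_i\otimes X^i,\qquad Y=W+\sqrt\gamma\,Z .
\]
Fix $t\in[0,T]$, a bounded Borel function $f$ and $\varepsilon>0$. There is a polynomial-time algorithm with input $(C,\gamma,\xi,Y)$, where $\xi=(X_0^i)_i$, whose outputs $\hat f_i$ satisfy
\[
\int_0^1\frac1n\sum_{i=1}^n\E\big|\hat f_i-\E[f(X^i_t)\,|\,\xi,Y]\big|^2\dd\gamma\le\varepsilon
\]
for all $n,p$ and every $C$ of operator norm at most $L$.
\end{theorem}

\subsection{Heuristic motivation}
Suppose that the sources are differentiable and start at $0$, and let a hat denote conditional expectation given $(\xi,Y)$. Integrating the derivative of $t\mapsto\E|Z_t-\hat Z_t|^2$ gives
\begin{equation}\label{eq:heuristic}
\tfrac12e(T)=\E\ip{Z-\hat Z}{\dot Z}=\sum_i\E\ip{\hat W}{\dot Z^i}.
\end{equation}
The $i$-th term is the rate at which information about source $i$ is lost when that source is delayed. By (S), delaying it by $\tau$ has the same effect as revealing $\alpha^i$. So the term is close to $\tau^{-1}I(\alpha^i;Y\,|\,\xi)$.

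Now let the hat denote projection onto the efficiently computable functions. Identity \eqref{eq:heuristic} only uses orthogonality, and the interpretation of its terms only uses that the data can be translated by a simulated path. Both survive. The information can only decrease, so Lemma~\ref{lem:info} bounds the error of the efficient filter by the Bayes error. Section~\ref{sec:proofs} makes this rigorous.

\subsection{Discussion}

\begin{remark}
The static problem in the introduction satisfies every hypothesis of Theorem~\ref{thm:main} except (S). It is also a stationary model with an unknown initial state. Hence neither (S) nor the knowledge of $\xi$ can be dropped without refuting the conjecture in \cite{CM22}.
\end{remark}

\begin{remark}
The proof builds its estimators from linear functionals of the data by three operations: applying clipped polynomials, translating the data by simulated paths, and ridge regression on simulated samples. The depth to which these are nested is independent of the dimension. That depth is found by compactness, so we obtain no bound on the degree of the running time in terms of $(T,L,\varepsilon)$. The theorems establish tractability, on average over the observations, but they do not provide a practical scheme.
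\end{remark}

\section{Proofs}\label{sec:proofs}

\subsection{Proof of auxiliary results}

\subsubsection{Regression on random features}
The first lemma merges separate predictors for many directions into one vector-valued predictor.

\begin{lemma}\label{lem:ridge}
Let $(G,y)$ be random, with $G$ square integrable in a separable Hilbert space. Let $\theta,\theta_1,\dots,\theta_K$ be i.i.d.\ and independent of $(G,y)$. Let $f(y,\theta)$ be a bounded real function, $\psi(\theta)$ a vector of norm at most $a$, and $\delta>0$. For fixed $\theta_1,\dots,\theta_K$ put $\Phi=(f(y,\theta_k))_{k\le K}$, and for square integrable functions $g$ of $(G,y)$ put
\[
Qg=g-\E g-\Cov(g,\Phi)\,(\delta+\Cov\Phi)^{-1}(\Phi-\E\Phi).
\]
Then $Q$ is self-adjoint, $0\le Q\le1$ and $Q1=0$. With $Q$ applied to each coordinate,
\[
\E\ip{QG}{\psi(\theta)}^2\le\E\big(\ip G{\psi(\theta)}-f(y,\theta)\big)^2+\delta+\frac{a^2\,\E\|G\|^2}K .
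\]
\end{lemma}
\begin{proof}
Self-adjointness is clear. The other properties of $Q$ follow from
\[
\E[g\,Qg]=\min_{\beta\in\R^K}\big\{\operatorname{Var}(g-\beta^\top\Phi)+\delta|\beta|^2\big\}.
\]
Let $Q_k$ be the operator built from the first $k$ features. The positive operators $\Sigma_k=\E[G\otimes Q_kG\,|\,\theta_1,\dots,\theta_k]$ decrease in $k$. Write $\psi_k=\psi(\theta_k)$. Since $Q^2\le Q\le Q_{k-1}$, for every $k\le K$ we have
\[
\E\ip{QG}{\psi(\theta)}^2\le\E\ip{\psi_k}{\Sigma_{k-1}\psi_k}\le\E\ip{\psi_k}{\Sigma_k\psi_k}+a^2\,\E\tr(\Sigma_{k-1}-\Sigma_k).
\]
Bound the first term on the right by taking $\beta$ to be the $k$-th unit vector, and average over $k$.
\end{proof}

The predictor $g-Qg$ is a function of $y$. Suppose that $(g,y)$ and $\theta$ can be simulated, that $f$ can be evaluated, and that $K$, $\sup|f|$ and $\E g^2$ are polynomially bounded. Replacing the means and covariances by those of $K'$ simulated samples changes the predictor, in mean square, by at most a polynomial divided by $K'$. So an algorithm computes it to any inverse polynomial accuracy. The same holds when the lemma is applied conditionally.

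\subsubsection{The limit experiment}
Until Section~\ref{sec:proofmain} we fix a rational $\rho\in(0,T)$, on which constants may depend, and a sequence of systems. The symbol $\lim$ without a subscript refers to this sequence. Define
\[
(\sM v)_t=\frac1\rho\int_{(t-\rho)^+}^tv_s\dd s,\qquad z^i=\sM Z^i,\qquad z=\sum_iz^i,\qquad y=W+z .
\]
The $z^i$ are again sources. We denote their kernels by $\bar\mu^i$, and the corresponding error and information by $\bar e$ and $\bar I$. We have $z^i_0=0$ and $\dot z^i=(Z^i-S_\rho Z^i)/\rho$, so \eqref{eq:bounds} gives
\begin{equation}\label{eq:smooth}
\E\|z^i\|^4+\E\|\dot z^i\|^4\le c,\qquad \E\|S_\tau\dot z^i-\dot z^i\|^2\le c\tau .
\end{equation}

Let $\iota$ be an independent uniform index in $\{1,\dots,n\}$, and let $N=W+\sum_{i\ne\iota}z^i$ be the observation without source $\iota$. Divide the tape into a \emph{reserved} and a \emph{free} part. From $\xi^\iota$ and the reserved part generate, independently given $(\iota,\xi^\iota)$:
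\begin{itemize}
\item independent paths $u_1,u_2,\dots$ with law $\bar\mu^\iota(\xi^\iota,\cdot)$;
\item for each rational $\tau\in(0,T)$, one pair $(A,\xi')\sim\kappa^\iota_\tau(\xi^\iota,\cdot)$ and the paths $u^\tau_k=\sM A+S_\tau u_k'$, where $u'_1,u'_2,\dots$ are independent with law $\bar\mu^\iota(\xi',\cdot)$.
\end{itemize}
Let $\V$ be the countable set of rational linear combinations of the $u_k$, $\dot u_k$, $S_\tau u_k$ and $u_k^\tau$. For each $v\in\V$, \eqref{eq:smooth} and (S) show that $\E\|v-Pv\|^2\to0$ as the partition is refined, uniformly over systems.

A \emph{statistic} is the real output $F(N)=F(N,\xi,\iota,\omega)$ of an algorithm, clipped at a fixed rational level. The algorithm may read only point values of its first argument. The statistics form a countable algebra over $\mathbb Q$. For $v\in\V$ the map $F\mapsto F(\cdot+v)$ permutes them, because $v$ can be regenerated from the tape.

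Consider the variables $F(N)$, $\ip Wv$ and $\ip vw$, where $v,w$ range over $\V$ and its images under the projections $P$. Pass to a subsequence along which they converge jointly in law and $\bar e(T)/n$ converges. We keep the same symbols for the limit variables, and write $\bP$ and $\bE$ on the limit space. Let $\cC$ be the completed $\sigma$-algebra generated by the statistics. They are dense in $L^2(\cC)$ for every finite measure which is absolutely continuous with respect to $\bP$. The inner products $\ip vw$ are $\cC$-measurable, since algorithms compute $\ip{Pv}{Pw}$. Given these inner products, the $\ip Wv$ are centred Gaussian with that covariance.

For $v,w$ in the real span of $\V$ put
\begin{gather*}
\cE(v)=\exp\big(\ip Wv-\tfrac12\|v\|^2\big),\qquad \ell(v)=\bE[\cE(v)\,|\,\cC]>0,\\
D_w\ell(v)=\bE[\ip{W-v}w\,\cE(v)\,|\,\cC].
\end{gather*}
Thus $\ell(v)$ is the likelihood ratio of $N+v$ to $N$ as seen by algorithms. On a finite-dimensional space of $v$'s it has a smooth version with derivative $D_w\ell$, because it is a Gaussian factor times the everywhere finite Laplace transform of a regular conditional law. We have $\bE D_w\ell(v)=0$ and $\bE|D_w\ell(v)|\le\bE\|w\|$. Differentiating $\cE$ along a segment gives
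\begin{equation}\label{eq:lip}
\begin{aligned}
\bE|\ell(v)-\ell(v')|&\le\bE|\cE(v)-\cE(v')|\le\bE\|v-v'\|,\\
\bE|D_w\ell(v)-D_{w'}\ell(v')|&\le\bE\|w-w'\|+2\,\bE\big[\|w\|\,\|v-v'\|\big].
\end{aligned}
\end{equation}

Before the limit, $\cE(v)$ and $\ip{W-v}w\cE(v)$ are uniformly integrable over all systems. Indeed, under the measure with density $\cE(v)$, the variable $\cE(v)$ is tight and $\ip{W-v}w$ is bounded in $L^2$. So the Cameron--Martin formula passes to the limit:
\begin{equation}\label{eq:CM}
\lim\E F(N+v)=\bE[F\,\ell(v)],\qquad v\in\V .
\end{equation}

\begin{lemma}\label{lem:translation}
For $v,v_1,\dots,v_m\in\V$, the law of $(\ell(v_k)/\ell(v))_k$ under $\ell(v)\bP$ equals the law of $(\ell(v_k-v))_k$ under $\bP$.
\end{lemma}
\begin{proof}
The permutations $F\mapsto F(\cdot+v)$ induce an action $T_v$ of $\V$ on measurable functions $g$ of the sequence of statistics. By \eqref{eq:CM}, $\bE T_vg=\bE[g\,\ell(v)]$, so the action preserves null sets. For $g\geq 0$,
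\[
\bE[g\,\ell(v+w)]=\bE[T_vg\cdot\ell(w)]=\bE[g\cdot T_{-v}\ell(w)\cdot\ell(v)].
\]
Hence $T_v(\ell(v+w)/\ell(v))=\ell(w)$, which proves the claim.
\end{proof}

An algorithm could treat the paths $u_k$ and $u_k^\tau$ very differently. The next lemma shows that this leaves no trace in $\ell$.

\begin{lemma}\label{lem:law}
Suppose that two tuples $(v_k)_{k\le m}$ and $(v'_k)_{k\le m}$ in $\V$ have, in every system, the same conditional law given $\iota$. Then $(\ell(v_k))_k$ and $(\ell(v_k'))_k$ have the same law.
\end{lemma}
\begin{proof}
Fix $\delta>0$ and one pair $v=v_k$, $v'=v'_k$. Let $v^\circ$ be $Pv$ clipped at a fixed radius, and let $\cE_0(v)$ be the Hermite expansion of $\cE(v^\circ)$ truncated at a fixed degree. By \eqref{eq:lip}, the partition, radius and degree can be chosen so that $\bE|\cE(v)-\cE_0(v)|\le\delta$. The same then holds for $v'$.

The variable $\cE_0(v)$ is a polynomial in $\ip W{v^\circ}$ and $\|v^\circ\|^2$ with uniformly bounded moments. It also has the form $\ip G{\psi(v)}$. Here $G$ lists the normalized Hermite polynomials, up to the chosen degree, in the increments of $W$ over the partition. Its length is polynomial in $p$, and $\psi$ is a computable map of uniformly bounded norm.

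Put $\ell_0(v)=\bE[\cE_0(v)\,|\,\cC]$ and $r(v)=\bE(\cE_0(v)-\ell_0(v))^2$. For every statistic $F$,
\begin{equation}\label{eq:risk0}
\lim\E\big(F(N)-\cE_0(v)\big)^2=r(v)+\bE(F-\ell_0(v))^2 .
\end{equation}
Choose $F$ which makes this at most $r(v)+\delta$. Apply Lemma~\ref{lem:ridge} conditionally on $\iota$ and $(\xi^i)_{i\ne\iota}$, with data $N$, feature $F$ and $\theta=(\xi^\iota,\omega)$. Draw the copies of $\theta$ and the training samples from the free tape, using the simulator of $\pi^\iota$. We obtain a computed vector $\hat G$ such that $\ip{\hat G}{\psi(v)}$, clipped at a large fixed level, is a statistic $F_v$ with limit risk at most $r(v)+4\delta$; see \eqref{eq:clip}.

The vector $\hat G$ uses neither $\xi^\iota$ nor the reserved tape. So, given $\iota$, the pair $(W,\hat G)$ is independent of all paths in $\V$. The statistic $F_{v'}$ formed with the same $\hat G$ therefore predicts $\cE_0(v')$ with the same risk. Letting the tolerance in the risk tend to zero with $\cE_0$ fixed gives $r(v')\le r(v)$, and equality follows by symmetry. By \eqref{eq:risk0}, $F_v$ and $F_{v'}$ are within $\delta+2\sqrt\delta$ of $\ell(v)$ and $\ell(v')$ in $L^1$. By the same independence, $(F_{v_k})_k$ and $(F_{v'_k})_k$ have equal laws. Let $\delta\to0$.
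\end{proof}

By \eqref{eq:lip} and difference quotients, both lemmas extend to real linear combinations of the given paths and to the derivatives $D_w\ell$.

\begin{lemma}\label{lem:averages}
As $m\to\infty$ there are limits in $L^1$
\[
\frac1m\sum_{k\le m}\ell(u_k)\to\bar\ell,\qquad
\frac1m\sum_{k\le m}\ell(u^\tau_k)\to\bar\ell^\tau,\qquad
\frac1m\sum_{k\le m}D_{\dot u_1}\ell(u_k)\to\bar\ell\sigma,
\]
with $\bar\ell>0$ and $\bE[\bar\ell\sigma^2]<\infty$. For every statistic $F$,
\begin{equation}\label{eq:truedata}
\lim\E F(y)=\bE[F\bar\ell\,],\qquad \lim\E[F(y)\ip W{\dot u_1}]=\bE[F\bar\ell\sigma].
\end{equation}
Moreover $\lim\E F(N+\tilde u^\tau)=\bE[F\bar\ell^\tau]$, where $\tilde u^\tau$ is one further member of the sequence $(u^\tau_k)$, drawn with randomness outside the tape.
\end{lemma}
\begin{proof}
In each system the variables $\cE(u_k)$, $k\ge2$, are i.i.d.\ given $(W,\xi,\iota,u_1)$. By uniform integrability their averages converge in $L^1$, uniformly over systems, to $\int\cE(u)\,\bar\mu^\iota(\xi^\iota,\mathrm du)$. So the averages are Cauchy in $L^1$ on the limit space, and so are their conditional expectations. Since $y=N+z^\iota$, the Cameron--Martin formula gives
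\[
\E F(y)=\E\Big[F(N)\int\cE(u)\,\bar\mu^\iota(\xi^\iota,\mathrm du)\Big],
\]
and the first identity follows. The other two averages are treated in the same way, using $\ip{W-u_k}{\dot u_1}\cE(u_k)$, and $\cE(u_k^\tau)$ given $(W,\iota,A,\xi')$. By Jensen's inequality, $\log\frac1m\sum_k\ell(u_k)\ge\frac1m\sum_k\bE[\log\cE(u_k)\,|\,\cC]$. The right side is bounded in $L^1$, so $\bar\ell>0$. Finally, \eqref{eq:truedata} and the Cauchy--Schwarz inequality give $\bE[\bar\ell\sigma^2]\le\bE\|\dot u_1\|^2$.
\end{proof}

\subsubsection{The conservation law}
The number $j$ below is the average term of the sum in \eqref{eq:heuristic}, for a polynomial-time observer.

\begin{proposition}\label{prop:conservation}
We have $\bE[\ell(u_1)\sigma^2]\le c$ and
\[
j:=\bE[\ell(u_1)\sigma]\le\lim\frac{\bar e(T)}{2n}.
\]
\end{proposition}
\begin{proof}
For $\bv=(v_1,\dots,v_m)$ define
\begin{gather*}
\bar\ell_\bv=\frac1m\sum_k\ell(v_k),\qquad \sigma_\bv(w)=\frac{\sum_kD_w\ell(v_k)}{\sum_k\ell(v_k)},\\
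J(\bv)=\bE\Big[\ell(v_1)\log\frac{\ell(v_1)}{\bar\ell_\bv}\Big]=-\bE\log\Big(\frac1m\sum_k\ell(v_k-v_1)\Big).
\end{gather*}
The last equality is Lemma~\ref{lem:translation}. Let $\bu=(u_k)_{k\le m}$ and $\bu^\tau=(u^\tau_k)_{k\le m}$.

\textbf{Step 1: Delaying one source.}
Fix a rational $\tau$. Put $w_k=(u_k-S_\tau u_k)/\tau$ and $v_k=v_k(s)=u_k-s\tau w_k$ for $s\in[0,1]$. The derivative in $s$ of $-\log\sum_k\ell(v_k-v_1)$ is
\[
\tau\,\frac{\sum_kD_{w_k-w_1}\ell(v_k-v_1)}{\sum_k\ell(v_k-v_1)} .
\]
By Lemma~\ref{lem:translation}, it has the law of $\tau\sum_kD_{w_k-w_1}\ell(v_k)/\sum_k\ell(v_k)$ under $\ell(v_1)\bP$. Its $L^1$ norm is thus at most $\tau\sum_k\bE\|w_k-w_1\|$, and Fubini's theorem applies. By Lemma~\ref{lem:law} the indices $k$ are exchangeable, so
\[
\bE\Big[\ell(v_1)\frac{\sum_kD_{w_k}\ell(v_k)}{\sum_k\ell(v_k)}\Big]=\frac1m\sum_k\bE D_{w_k}\ell(v_k)=0 .
\]
We conclude that
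\begin{equation}\label{eq:delay}
\frac{J(\bu)-J(S_\tau\bu)}\tau=\int_0^1\bE\big[\ell(v_1(s))\,\sigma_{\bv(s)}(w_1)\big]\dd s .
\end{equation}

\textbf{Step 2: The right side of \eqref{eq:delay} tends to $j$ as $(m,\tau)\to(\infty,0)$.}
Condition on the inner products $\ip vw$. Choose $k$ uniformly and weight $\bP$ by $\cE(v_k)$. Then $\ip{W-v_k}{w_1}$ is centred Gaussian with variance $\|w_1\|^2$, and $\sigma_\bv(w_1)$ is its conditional expectation given $\cC$. Hence $\exp(\sigma_\bv(w_1)^2/4\|w_1\|^2)$ has mean at most $\sqrt2$ under $\bar\ell_\bv\bP$. By convexity and data processing, the relative entropy of $\ell(v_1)\bP$ with respect to $\bar\ell_\bv\bP$ is at most $\frac1{2m}\sum_k\|v_k-v_1\|^2$. The entropy inequality and \eqref{eq:smooth} give
\begin{equation}\label{eq:UI}
\bE\big[\ell(v_1)\sigma_\bv(w_1)^2\big]\le2\,\bE\Big[\|w_1\|^2\Big(1+\frac1m\sum_k\|v_k-v_1\|^2\Big)\Big]\le c .
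\end{equation}
Here we used $w_k=\tau^{-1}\int_0^\tau S_r\dot u_k\dd r$. This formula also gives $\bE\|w_1-\dot u_1\|^2\le c\tau$ and $\bE\|v_k-u_k\|^2\le c\tau^2$. By \eqref{eq:lip} and Lemma~\ref{lem:averages}, $\ell(v_1)\to\ell(u_1)$ in $L^1$ and $\sigma_\bv(w_1)\to\sigma$ in probability, uniformly in $s$. Together with \eqref{eq:UI} this proves the claim, and Fatou's lemma gives $\bE[\ell(u_1)\sigma^2]\le c$.

\textbf{Step 3: A delay is equivalent to revealing $\alpha^\iota$.}
By (S), the tuples $(S_\tau u_k-S_\tau u_1)_k$ and $(u^\tau_k-u^\tau_1)_k$ have the same law given $\iota$. So $J(S_\tau\bu)=J(\bu^\tau)$ by Lemma~\ref{lem:law}. Again by (S), $(u^\tau_k,u_2,u_3,\dots)$ has the same law as $(u_1,u_2,u_3,\dots)$ given $\iota$. Hence $(\ell(u^\tau_k),\bar\ell)$ has the law of $(\ell(u_1),\bar\ell)$. Exchangeability then gives $\bE[\bar\ell^\tau\,|\,\bar\ell\,]=\bar\ell$ and, with $\phi(x)=x\log x$,
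\[
J(\bu)-J(S_\tau\bu)=\bE\phi(\bar\ell_{\bu^\tau})-\bE\phi(\bar\ell_\bu)
\xrightarrow[m\to\infty]{}\bE\phi(\bar\ell^\tau)-\bE\phi(\bar\ell)=\bE\Big[\bar\ell^\tau\log\frac{\bar\ell^\tau}{\bar\ell}\Big].
\]
The convergence holds because $\phi$ is convex and $\bE\phi(\ell(u_1))\le\frac12\bE\|u_1\|^2$.

By Lemma~\ref{lem:averages}, the last expression is the relative entropy between the limit laws of the sequences $(F(N+\tilde u^\tau))_F$ and $(F(y))_F$. In each system, data processing bounds the relative entropy between these two sequences by that between $(N+\tilde u^\tau,\xi,\iota,\omega)$ and $(y,\xi,\iota,\omega)$. The latter equals $\frac1n\sum_iI(\alpha^i;y\,|\,\xi)$, which is at most $\tau\bar e(T)/2n$ by Lemma~\ref{lem:info}. Relative entropy is lower semicontinuous, so
\[
\lim_{m\to\infty}\frac{J(\bu)-J(S_\tau\bu)}\tau\le\lim\frac{\bar e(T)}{2n}.
\]
Let $\tau\to0$ and use Steps 1 and 2.
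\end{proof}

\subsubsection{An estimator with error $2j$ per source}

\begin{proposition}\label{prop:estimator}
For every $\varepsilon>0$ there is an algorithm with input $(\xi,y)$ whose risk for $z_T$, divided by $n$, has upper limit at most $2j+\varepsilon$.
\end{proposition}
\begin{proof}
Fix $b\ge1$ and $\delta\in(0,1)$. Choose a statistic $F$ with $\bE[(\bar\ell+\ell(u_1))(F-\sigma)^2]\le\delta^2$. Let $\psi$ be a projection $P$ followed by clipping, chosen so that $\E\|\psi(\dot z^i)-\dot z^i\|^2\le\delta^2$ for every source. Put $w=\psi(\dot u_1)$.

\textbf{Step 1: Regression.}
Let $r=\bE\|\dot u_1\|^2-\bE[\bar\ell\sigma^2]$. By \eqref{eq:truedata}, every statistic $F'$ satisfies
\[
\lim\E\big(F'(y)-\ip W{\dot u_1}\big)^2=r+\bE[\bar\ell(F'-\sigma)^2].
\]
So $F(y)$ predicts $\ip W{\dot u_1}$ with limit risk at most $r+\delta^2$. By \eqref{eq:clip} and \eqref{eq:smooth}, the risk of any algorithm, clipped or not, has lower limit at least $r$.

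Apply Lemma~\ref{lem:ridge} conditionally on $\xi$, with $G=z$, $\theta=(\iota,\omega)$ and direction $w$. As the feature take $\ip yw-F(y)$, clipped at a polynomially large level. Before clipping, it differs from $\ip zw$ by $\ip Ww-F(y)$. Take $K$ polynomially large and draw $\theta_1,\dots,\theta_K$ from the free tape. Define
\[
\hat z(y)=z-Qz,\qquad U(y)=\ip yw-\ip{\hat z(y)}w .
\]
Then $U(y)-\ip Ww=\ip{Qz}w$. So $U(y)$ predicts $\ip W{\dot u_1}$ with asymptotic risk at most $r+c\delta$. The midpoint $(U+F)/2$ can be computed to any accuracy, so its asymptotic risk is at least $r$. The parallelogram identity gives
\begin{equation}\label{eq:UF}
\limsup\E\big(U(y)-F(y)\big)^2\le c\delta .
\end{equation}

\textbf{Step 2: Letting $u_1$ be the true path of source $\iota$.}
Let $B$ be the event $\int\|u-u_1\|^2\bar\mu^\iota(\xi^\iota,\mathrm du)\le b$. Its complement has probability at most $c/b$. Condition on $(\xi,\iota,\omega)$. On $B$, the density of the law of $W+u_1$ with respect to that of $W+z^\iota$ has second moment
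\[
\E\Big[\Big(\int\cE(u-u_1)\,\bar\mu^\iota(\xi^\iota,\mathrm du)\Big)^{-1}\Big]\le\E\exp\Big(-\int\log\cE(u-u_1)\,\bar\mu^\iota(\xi^\iota,\mathrm du)\Big)\le e^b .
\]
Adding the other sources cannot increase this second moment. Hence \eqref{eq:UF} gives
\[
\limsup\E\big[1_B\,|U-F|(N+u_1)\big]\le c\,e^{b/2}\delta^{1/2}.
\]
By \eqref{eq:CM}, $\lim\E F(N+u_1)\le j+\delta$ and $\lim\E F(N+u_1)^2\le c$. Therefore
\begin{equation}\label{eq:planted}
\limsup\E[1_BU(N+u_1)]\le j+c\big(e^{b/2}\delta^{1/2}+b^{-1/2}\big).
\end{equation}

\textbf{Step 3: Summing over the sources.}
The tuples $(N+u_1,u_1,\xi,\iota)$ and $(y,z^\iota,\xi,\iota)$ have the same law and are independent of the free tape. The function $\hat z$ depends only on $\xi$ and the free tape. Let $B_i$ be the event $B$ with $(i,z^i)$ in place of $(\iota,u_1)$, and put $V=\sum_i1_{B_i}\psi(\dot z^i)$. Since $W$ is independent of $V$,
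\[
n\,\E[1_BU(N+u_1)]=\E\ip WV+\E\ip{Qz}V=\E\ip{Qz}V .
\]
Given $\xi$ and the free tape, $Qz$ is centred and the sources are independent. Thus $\E\|Qz\|^2\le cn$ and
\[
\big|\E\ip{Qz}{\dot z-V}\big|\le\Big(cn\sum_i\E\big\|\dot z^i-1_{B_i}\psi(\dot z^i)\big\|^2\Big)^{1/2}\le cn\big(\delta+b^{-1/4}\big).
\]
Finally, $Q$ is self-adjoint and does not depend on time, and $z_0=0$. So
\[
2\,\E\ip{Qz}{\dot z}=\int_0^T\frac{\mathrm d}{\mathrm dt}\E[z_t^\top Qz_t]\dd t=\E[z_T^\top Qz_T]\ge\E|Qz_T|^2 .
\]
Combining these estimates with \eqref{eq:planted} yields
\[
\limsup\frac1n\E|z_T-\hat z_T|^2\le2j+c\big(e^{b/2}\delta^{1/2}+b^{-1/4}\big).
\]
Choose $b$ large and then $\delta$ small, and compute $\hat z_T$ as described after Lemma~\ref{lem:ridge}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}\label{sec:proofmain}
Constants no longer depend on $\rho$. The two formulations in the theorem agree because the tape is independent of the signal and the observations.

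\textbf{Step 1: Removing the mollifier.}
The operator $\sM$ is a contraction. So the values of $y$ can be produced from $Y$, by adding to $\rho^{-1}\int_{(t-\rho)^+}^tY_s\dd s$ an independent Gaussian process whose coordinates have the explicit covariance $\ip{1_{[0,s]}}{(1-\sM\sM^*)1_{[0,t]}}$.

Observing $W+Z$ is equivalent to observing $\sM Z$ and $(1-\sM^*\sM)^{1/2}Z$ in independent white noises. The information in the second channel is at most half the variance of its signal. Working on $[0,t]$ and using \eqref{eq:bounds}, we get
\[
0\le I(t)-\bar I(t)\le\frac12\sum_i\E\big(\|Z^i\|^2-\|\sM Z^i\|^2\big)\le cn\sqrt\rho,\qquad t\le T.
\]
Take a small rational $\tau$ and $\rho=\tau^4$. By \eqref{eq:duncan} and the monotonicity of $e$ and $\bar e$,
\[
\bar e(T-\tau)\le\frac2\tau\big(\bar I(T)-\bar I(T-\tau)\big)\le\frac2\tau\big(I(T)-I(T-\tau)\big)+cn\tau\le e(T)+cn\tau .
\]
Given any sequence of systems, apply Propositions~\ref{prop:conservation} and~\ref{prop:estimator} with horizon $T-\tau$. Along a subsequence, one algorithm eventually estimates $z_{T-\tau}$ with risk at most $e(T)+cn\tau$. Add to its output a Monte Carlo estimate of $\E[Z_T-z_{T-\tau}\,|\,\xi]$. By independence, the mean conditional variance of $Z_T-z_{T-\tau}$ is at most $cn\tau$. So the resulting estimator of $Z_T$ has risk at most $e(T)+cn\sqrt\tau$, which is below $e(T)+\varepsilon n/2$ for small $\tau$.

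\textbf{Step 2: One algorithm for all systems.}
Enumerate all algorithms. Suppose that for each $k$ there were a system on which each of the first $k$ algorithms has risk above $e(T)+\varepsilon n/2$. These systems would contradict Step 1. So some finite list contains, for every system, an algorithm with risk at most $e(T)+\varepsilon n/2$.

Clip the outputs at a polynomially large radius. This has a negligible effect by \eqref{eq:clip}, since $\E|Z_T|^4\le(nL)^4$. The squared errors now have polynomially bounded variance. Hence polynomially many simulations of $(\xi,Z,Y)$ estimate all the risks with an arbitrarily small expected error. Running the algorithm with the least estimated risk on the actual data proves the theorem.\qed

\subsection{Proof of Theorem~\ref{thm:factors}}
We may assume that $X$ is centred and, by density, that $f$ is a clipped polynomial with rational coefficients. We regard $\gamma$ as an independent uniform variable which is known to the observer.

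\textbf{Step 1: From filtering to smoothing.}
Let $s(\gamma)\le cn$ be the Bayes risk for the whole path $Z$ in the $L^2$ norm. It is non-increasing in $\gamma$. Fix a small $\delta>0$ and let $\gamma\ge\delta$. With an independent Brownian motion $W'$, the paths
\[
\sqrt{1-\delta}\,Y+\sqrt\delta\,W'\qquad\text{and}\qquad\sqrt\delta\,Y-\sqrt{1-\delta}\,W'
\]
are observations of $Z$ in independent noises. Delay the second by a lag $l$, and simulate it on $[0,l]$ from the known value $Z_0$. The result is an observation of
\[
\big(\sqrt{(1-\delta)\gamma}\,Z_t,\ \sqrt{\delta\gamma}\,Z_{(t-l)^+}\big)_{t\le T}.
\]
This is again the signal of a system, since $S_l$ commutes with $S_\tau$ and terms determined by $\xi$ or $\xi'$ can be absorbed in $A$.

By Theorem~\ref{thm:main}, we can therefore estimate $Z_{T-l}$ as well as the Bayes estimator at level $(1-\delta)\gamma$, up to an arbitrarily small multiple of $n$. A fine grid of lags gives an estimator of the path with risk at most $s((1-\delta)\gamma)+\delta n$. For $\gamma<\delta$ we output zero. Since $\int_0^1[s((1-\delta)\gamma)-s(\gamma)]\dd\gamma\le c\delta n$, the smoother $Z^*(Y)=\E[Z\,|\,\gamma,\xi,Y]$ can be computed up to mean square error $c\delta n$, on average over $\gamma$.

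\textbf{Step 2: Isolating one factor.}
Let $\iota$ be a uniform index and write $\sqrt\gamma\,C_\iota=ag$, with $a\in[0,L]$ and a unit vector $g\in\R^p$. The component of $Y$ along $g$ is
\[
y=g^\top W+\zeta,\qquad \zeta=aX^\iota+\eta,\qquad \eta=\sqrt\gamma\sum_{i\ne\iota}(g^\top C_i)X^i .
\]
Let $\nu$ be the conditional law of $\eta$ given $\gamma$, $\iota$, $\xi$ and the components of $Y$ orthogonal to $g$. Then $(a,\nu,\eta)$ is independent of $X^\iota$. The posterior law of $(X^\iota,\eta)$ is proportional to
\begin{equation}\label{eq:posterior}
e^{H_y(ax+\eta)}\,\mu(X_0^\iota,\mathrm dx)\,\nu(\mathrm d\eta),\qquad H_y(\zeta)=\ip y\zeta-\tfrac12\|\zeta\|^2,
\end{equation}
where $\mu$ is the kernel of $X$ and we fix a finite, jointly measurable version of $H$. Let $f^*$ be the posterior mean of $f(X^\iota_t)$. For a dyadic step function $v$ with rational values, let $M(v)$ be the mean of $\zeta$ under \eqref{eq:posterior} with $y+v$ in place of $y$. Then
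\[
aM(v)=\gamma\,C_\iota^\top Z^*(Y+g\otimes v).
\]
By Step 1 and $\|C\|\le L$, the variable $aM(0)$ can be computed to any accuracy in $L^2$. The law of $Y+g\otimes v$ has a density with second moment at most $e^{\|v\|^2}$ with respect to that of $Y$. So each $aM(v)$ can be computed to any accuracy in $L^1$.

\textbf{Step 3: Deconvolution.}
Take any sequence of matrices $C$. Since $\sum_i(g^\top C_i)^2\le L^2$, we have $\E\|\eta\|^2\le c$, and $\E\|\eta-P\eta\|^2\to0$ uniformly as the partition is refined. So along a subsequence $(a,\nu)$ converges in law, with the $1$-Wasserstein metric for $\nu$. Define $y$, $f^*$ and $M(v)$ from the limit pair by the same formulas.

When $y$ has the Wiener law, $\zeta\mapsto e^{H_y(\zeta)}$ is a bounded Lipschitz map into $L^1$, as in \eqref{eq:lip}. In a Skorokhod coupling, the integrals of $1$, $f(x_t)$ and $\zeta$ against \eqref{eq:posterior} therefore converge in $L^1$ of Wiener measure. The first integral is the density of $y$, and translation by $v$ preserves convergence in Wiener measure. Thus $f^*$ and
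\[
\Xi=\big(a,\ X_0^\iota,\ y,\ (aM(v))_v\big)
\]
converge jointly in law.

We claim that in the limit $f^*$ is a measurable function of $\Xi$. This is clear on $\{a=0\}$. On $\{a>0\}$, the function $M$ is the gradient of the logarithmic Laplace transform of the posterior law of $\zeta$, so it determines that law. Multiplying by $e^{-H_y}$ and normalizing recovers the convolution of $\nu$ with the conditional law of $aX^\iota$ given $X_0^\iota$. By the exponential moment assumption, the characteristic function of the latter law is analytic on each line spanned by a step function, so its zeros on that line are isolated. Hence $\Xi$ determines $\nu$, and with it $f^*$. The dependence is measurable by the Lusin--Souslin theorem.

It follows that, in the limit, a clipped rational polynomial in finitely many coordinates of $\Xi$ approximates $f^*$ with mean square error below $\varepsilon/4$. By Step 2, one algorithm eventually has error at most $\varepsilon/2$ along the subsequence. Step 2 of Section~\ref{sec:proofmain}, applied to the risk $\frac1n\sum_i\E|\hat f_i-f(X_t^i)|^2$, completes the proof.\qed

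\section{Illustration: Filtering a Cox--Ingersoll--Ross network}\label{sec:CIR}

Consider the affine process on $\R_+^d$ given by
\[
\mathrm dX^k_t=\Big(b_k+\sum_l\beta_{kl}X^l_t\Big)\mathrm dt+\sigma_k\sqrt{X^k_t}\dd B^k_t,\qquad X_0=0,
\]
with independent Brownian motions $B^k$, and let $Y=W+CX$. Assume that $b_k,\sigma_k\in[0,L]$, that $\beta_{kl}\ge0$ for $k\ne l$, and that all row and column sums of $(|\beta_{kl}|)$ are at most $L$. Assume also that the columns of $C$ have Euclidean norm at most $L$. The network may be dense and supercritical, and no Feller condition is imposed.

\begin{corollary}
For each $\varepsilon>0$, the filter $\E[CX_T\,|\,Y]$ can be computed in polynomial time up to mean square error $\varepsilon d$. If $C$ is the identity and $\lambda>0$ is fixed, then the conditional Laplace transforms $\E[e^{-\lambda X^k_T}\,|\,Y]$ can be computed in polynomial time up to mean error $\varepsilon$, on average over $k$.
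\end{corollary}
\begin{proof}
Apply Lemma~\ref{lem:affine}, letting $X^{(i)}$ solve the same equation with $b_k$ replaced by $0$ for $k\ne i$. Its total mass $m_t=\sum_kX^{(i),k}_t$ has drift at most $L+Lm_t$ and quadratic variation rate at most $L^2m_t$. So its moments are bounded independently of $d$. The process $CX^{(i)}$ has drift of norm at most $L^2(1+m_t)$ and total quadratic variation rate at most $L^4m_t$. Hence \eqref{eq:bounds} holds with a larger constant, and Theorem~\ref{thm:main} applies with $n=d$.

For the second claim, the bound on the row sums and Gronwall's lemma give $\E|X^k_t|^2\le c$ and $\E|X^k_t-X^k_s|^2\le c|t-s|$ for every $k$. Let $v_k$ be $\delta^{-1}1_{[T-\delta,T]}$ times the $k$-th unit vector. By Bayes' formula, the $k$-th coordinate of the optimal filter evaluated at $Y-sv_k$ is
\[
\frac{\E[X^k_T\,e^{-s\ip{v_k}X}\,|\,Y]}{\E[e^{-s\ip{v_k}X}\,|\,Y]},\qquad s\in[0,\lambda].
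\]
As $\delta\to0$ this converges in probability to $-\partial_s\log\E[e^{-sX^k_T}\,|\,Y]$, uniformly in $k$ and in the model. For fixed $\delta$, the law of $Y-sv_k$ has a density with second moment at most $e^{s^2/\delta}$ with respect to that of $Y$. So running the algorithm on these translated data computes the ratio to any accuracy in $L^1$, on average over $k$. The limit is non-increasing in $s$ and lies between $0$ and $\E[X^k_T\,|\,Y]$. A Riemann sum over a fixed grid in $[0,\lambda]$ therefore approximates the logarithm of the Laplace transform in probability. Exponentiate and clip.
\end{proof}

\section{Illustration: Filtering Wishart factors}\label{sec:Wishart}

Let $U$ be a matrix of fixed size whose rows are independent copies of a centred stationary Ornstein--Uhlenbeck process. Then $X=U^\top U$ is a stationary Wishart process \cite{Bru91}. Being quadratic in a Gaussian process, it satisfies the hypotheses of Theorem~\ref{thm:factors}. So does every stationary scalar Cox--Ingersoll--Ross process, whose invariant law is a Gamma law.

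Suppose that $n$ independent factors of either type, with known initial values, are observed through a bounded loading matrix $C$. Theorem~\ref{thm:main} computes the optimal filter of the observed combinations at every signal-to-noise ratio. Theorem~\ref{thm:factors} computes the conditional expectation of a test function of each latent factor, with average mean square error $\sqrt\varepsilon$, for all $\gamma$ outside a set of measure $\sqrt\varepsilon$.

The dimension grows here through the number of factors. A single Wishart process of growing matrix size is covered only in scalings where its rank-one summands have bounded energy. Beyond that regime the complexity of its filter remains open.

\end{document}
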